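# Scattering cross-section in a magnetic field of arbitrary strength from the optical theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest order cross-section for the scattering of two oppositely charged scalars through a neutral scalar is calculated in a uniform magnetic field of arbitrary strength. It was previously available only in the weak field and lowest Landau level approximations, with plane waves on the external legs. Here every charged line is treated exactly. The result is a gauge invariant finite sum over the open Landau levels, whose terms involve exponential integrals and one remaining one-dimensional integral. Three limits are derived from it. At weak field and fixed incoming levels, the leading correction to the vacuum cross-section is of order $\sqrt{eB}$, not $(eB)^2$, and is given by an explicit periodic function with logarithmic peaks. At high energy, the ratio to the vacuum cross-section tends to unity in the mean for every field strength. At strong field, this ratio has a finite limit.

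## I. INTRODUCTION

Strong magnetic fields occur in non-central heavy ion collisions and in neutron stars [1, 2]. The transport properties of such systems are built from two-body cross-sections, and the field is often comparable to the squared masses of the colliding particles. Cross-sections valid at any field strength are therefore needed.

Perturbation theory with exact one-particle states goes back to Furry [3]. It has been used for collisional transitions between Landau levels in electron-ion and electron-electron scattering [4–6], and for proton-neutron scattering in a contact approximation [7]. Particle-antiparticle scattering is harder, because an exchange graph interferes with an annihilation graph. Bhabha scattering has been treated with the external particles in the Lowest Landau Level (LLL) [8, 9]. Recently, Kiuru *et al.* [10] included all Landau levels for the tree-level QED processes without an internal photon, leaving Bhabha and Møller scattering for future work. One-loop self-energies of neutral bosons are known with all levels [11], but they determine only the annihilation term.

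The work closest to ours is that of Ghosh and Chandra [12]. They applied the optical theorem to the scattering $b^+b^-\to b^+b^-$ of charged scalars of mass $m$, mediated by a neutral scalar $B^0$. They evaluated the forward graphs to order $(eB)^2$ for $eB\ll m^2$, and in the LLL for $eB\gg m^2$. The two results do not join, and the calculation with all Landau levels was left open. The field entered only through the translation invariant part of the internal propagators, while the incoming particles were kept as plane waves.

In this work, we solve that problem for arbitrary $eB$, with exact incoming states and with the interference included. The main results are the cross-section in Eqs. (19)–(23) and its limits in Eqs. (27), (30) and (31). We use two known tools: the conserved pseudomomentum of a neutral pair [13] and the algebra of displacement operators [14]. Threshold oscillations are familiar from metals [15] and from one-photon pair creation [16]. To our knowledge, the all-level cross-section for this process and its limiting laws are new.

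Section II recalls the vacuum cross-section. The pair states and the tree amplitude in the field are given in Sec. III, and the cross-section in Sec. IV. Its limits are discussed in Sec. V, and Sec. VI concludes. The derivations are collected in the appendices.

## II. VACUUM CROSS-SECTION

We use the model of Ref. [12],

$$\mathscr L_{\rm int}=g\,\Phi\,\phi\,\phi^\dagger ,\tag{1}$$

where $\phi$ describes $b^\pm$ and $\Phi$ describes $B^0$. The mass of $B^0$ is taken in the range $0<M<2m$, which contains the values used there. With the convention $S=1-i(2\pi)^4\delta^4(\cdots)\mathscr M$, the tree amplitude is $\mathscr M=g^2/(s-M^2)+g^2/(t-M^2)$. Hence

$$\frac{d\sigma_0}{d\Omega}=\frac{\mathscr A(s,t)}{64\pi^2s},\qquad \mathscr A(s,t)=g^4\left[\frac1{s-M^2}+\frac1{t-M^2}\right]^2,\tag{2}$$

with $t=-\frac12(s-4m^2)(1-\cos\theta)$. The total cross-section is

$$\sigma_0(s)=\frac1{32\pi s}\int_{-1}^1 d\cos\theta\;\mathscr A(s,t),\qquad \sigma_0\simeq\frac{g^4}{16\pi M^2s^2}\quad(s\to\infty).\tag{3}$$

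## III. PAIR STATES AND TREE GRAPHS UNDER EXTERNAL MAGNETIC FIELD

Let the field point along $\hat z$, with $eB>0$. Arrows denote transverse vectors, and $\parallel$ denotes the $(0,3)$ components. A particle in the level $n$ moves along the field with mass $m_n=\sqrt{m^2+(2n+1)eB}$.

It is not enough to add the higher levels to the calculation of Ref. [12]. The charged propagator is the product of the Schwinger phase [17] and a translation invariant part, in which level $l$ has the weight $2(-1)^le^{-\vec k^2/eB}L_l(2\vec k^2/eB)$. The phases cancel in the self-energy graph, but not in the vertex and box graphs, whose charged lines are open. Suppose that they are omitted and that the incoming particles are plane waves along $\hat z$. The cut of the box through the levels $(1,0)$ then contributes to the cross-section a positive multiple of

$$\int_0^\infty du\,(2u-1)\,e^{-2u}\sum_\pm\frac1{(eBu+M^2-t_\pm)^2},\tag{4}$$

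where $t_\pm\le0$ are the squared longitudinal momentum transfers. The weight $(2u-1)e^{-2u}$ has zero integral and changes sign once, from negative to positive. The last factor is decreasing. So Eq. (4) is negative, although it should be a squared modulus.

We therefore use exact external states. In terms of the kinetic momentum $\vec\pi$, the transverse position is $\vec r=\vec R+\hat z\times\vec\pi/eB$. The guiding center $\vec R$ commutes with $\vec\pi$ and obeys $[R_x,R_y]=-i/eB$. The operator $a=(i\pi_x-\pi_y)/\sqrt{2eB}$ lowers the Landau level. A plane wave factorizes as

$$e^{i\vec q\cdot\vec r}=D(\alpha)\otimes U(\vec q),\qquad D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a},\qquad U(\vec q)=e^{i\vec q\cdot\vec R},\qquad \alpha=\frac{i(q_x+iq_y)}{\sqrt{2eB}} .\tag{5}$$

The transverse modes of $b^-$ are the complex conjugates of those of $b^+$. A pair wave function is thus the kernel $\langle\vec r_1|X|\vec r_2\rangle$ of an operator $X$. A complete set of pair states is

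$$X_{n_1n_2\vec K}=\sqrt{\frac{2\pi}{eB}}\;|n_1\rangle\langle n_2|\otimes U(\vec K).\tag{6}$$

These are normalized to $(2\pi)^2\delta^2(\vec K-\vec K')$, since ${\rm Tr}[U(\vec K')^\dagger U(\vec K)]=2\pi eB\,\delta^2(\vec K-\vec K')$. Here $\vec K$ is the pseudomomentum [13].

The separation of the two guiding centers acts as $X\mapsto[\vec R,X]$. On the state (6) it has a sharp value $\vec b$, the impact parameter, with

$$|\vec b|=|\vec K|/eB .\tag{7}$$

The variables $s_\parallel$, $s_\perp=-\vec K^2$, $n_1$ and $n_2$ replace the four invariants $s_\parallel,s_\perp,k_\perp^2,p_\perp^2$ of Ref. [12].

Consider the transition $(n_1,n_2)\to(l_1,l_2)$. The channel is open if $m_{l_1}+m_{l_2}<\sqrt{s_\parallel}$. We define

$$\nu=\frac{s_\parallel-4m_0^2}{4eB},\qquad N=l_1+l_2,\quad d=l_1-l_2,\qquad N_0=n_1+n_2,\quad d_0=n_1-n_2 .\tag{8}$$

Let $\lambda_f=\lambda(s_\parallel,m_{l_1}^2,m_{l_2}^2)$ be the Källén function. The final longitudinal momentum in the center of mass frame is given by

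$$p_f^2=\frac{\lambda_f}{4s_\parallel}=eB\,(\nu-N+\Delta),\qquad \Delta=\frac{eB\,d^2}{s_\parallel}.\tag{9}$$

The initial quantities $\lambda_i$ and $p_i$ follow on replacing $(l_1,l_2)$ by $(n_1,n_2)$. The pair leaves either forward ($\eta=+1$) or backward ($\eta=-1$), with squared longitudinal momentum transfer

$$t_\eta=\frac{(eB)^2(d-d_0)^2}{s_\parallel}-(p_i-\eta p_f)^2=-eB(2\nu-N-N_0)-\frac{2(eB)^2dd_0}{s_\parallel}+2\eta\,p_ip_f .\tag{10}$$

The incoming particles must be stable against the emission of $B^0$:

$$\max(m_{n_1},m_{n_2})<m_0+M .\tag{11}$$

This holds at every field for the LLL, and for any given levels at sufficiently weak field. If the transfer is time-like, one particle emits it, and the reversed triangle inequality gives $\sqrt{t_\eta}\le\max(m_{n_1},m_{n_2})-m_0$. Hence $t_\eta<M^2$ in every channel.

The transverse motion enters through the functions

$$f_{ln}(x)=\sqrt{\frac{n!}{l!}}\;x^{(l-n)/2}e^{-x/2}L_n^{l-n}(x)\quad(l\ge n),\qquad f_{nl}=(-1)^{l-n}f_{ln},\tag{12}$$

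in the combinations

$$F(x)=f_{l_1n_1}(x)f_{l_2n_2}(x),\qquad G(y)=f_{l_1l_2}(y)f_{n_1n_2}(y).\tag{13}$$

We also put

$$j=d-d_0,\qquad y=\frac{\vec K^2}{2eB},\qquad y_0=\frac{s_\parallel-M^2}{2eB}>0,\qquad x_\eta=\frac{M^2-t_\eta}{2eB}>0 .\tag{14}$$

The two tree graphs are evaluated in Appendix B. Both conserve $\vec K$. Up to a common phase, their sum is

$$\mathscr M=\frac{g^2}{4\pi}\left[\frac{G(y)}{y_0-y+i\epsilon}-T_\eta(y)\right],\qquad T_\eta(y)=\int_0^\infty dx\,\frac{J_j(2\sqrt{xy})\,F(x)}{x+x_\eta}.\tag{15}$$

No gauge has been chosen in obtaining this amplitude.

## IV. CROSS-SECTION AT ARBITRARY FIELD FROM THE OPTICAL THEOREM

At fixed $\vec K$, the collision is a multichannel problem in $1+1$ dimensions. The flux factor is $2\sqrt{\lambda_i}$, and the phase space is $1/(2\sqrt{\lambda_f})$ for each $\eta$. Let $\Pi=\Pi_A+\Pi_B+\Pi_C+\Pi_D$ be the sum of the forward self-energy, vertex and box graphs, labelled as in Ref. [12]. Unitarity relates their $b^+b^-$ cut to the scattering probability:

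$$P=-\frac{{\rm Im}\,\Pi}{\sqrt{\lambda_i}}=\sum_{l_1,l_2,\eta}\frac{|\mathscr M|^2}{4\sqrt{\lambda_i\lambda_f}} .\tag{16}$$

The sum runs over the open channels and is finite. For uniform beams, $P$ is integrated over $d^2b=(2\pi/eB)\,dy$, so that

$$\frac{d\sigma}{dy}=\frac{g^4}{32\pi eB\sqrt{\lambda_i}}\sum_{l_1,l_2,\eta}\frac1{\sqrt{\lambda_f}}\left[\frac{G(y)}{y_0-y}-T_\eta(y)\right]^2 .\tag{17}$$

The pole at $y=y_0$ is physical. There $s=s_\parallel+s_\perp$ equals $M^2$, and the pair can annihilate into a real $B^0$. The same resonance occurs in Bhabha scattering [9]. The optical theorem applied to the forward amplitude (15) gives its cross-section,

$$\sigma_{2\to1}=\frac{\pi g^2}{2eB\sqrt{\lambda_i}}\,f_{n_1n_2}^2(y_0).\tag{18}$$

In the one-loop forward graphs, the pole occurs as $(y_0-y+i\epsilon)^{-2}$ in $\Pi_A$ and as $(y_0-y+i\epsilon)^{-1}$ in $\Pi_{B,C}$. The imaginary parts of these factors are supported at $y=y_0$ and give corrections to Eq. (18). Their real parts multiply the $b^+b^-$ cut. They prescribe a Hadamard finite part and a principal value, respectively.

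This is the usual subtraction of a real intermediate state [18], and we use it to define the integrated cross-section $\sigma$. The remainder of such a subtraction need not be positive. Equation (17) is positive and needs no prescription for $y\neq y_0$.

Integrating Eq. (17), we obtain

$$\boxed{\;\sigma=\frac{g^4}{32\pi eB\sqrt{\lambda_i}}\sum_{m_{l_1}+m_{l_2}<\sqrt{s_\parallel}}\ \sum_{\eta=\pm}\frac{I_A-2I_B+I_D}{\sqrt{\lambda_f}}\;}\tag{19}$$

where the three terms are the cuts of $\Pi_A$, $\Pi_B+\Pi_C$ and $\Pi_D$. For a polynomial $Q(x)=\sum_kQ_kx^k$, define

$$\mathcal E_\kappa[Q](z)=-Q(-z)\,e^{\kappa z}\,{\rm Ei}(-\kappa z)+\sum_{k\ge1}Q_k\sum_{r=0}^{k-1}\frac{r!\,(-z)^{k-1-r}}{\kappa^{r+1}} .\tag{20}$$

The functions $e^{2x}F^2$ and $e^{2y}G^2$ are polynomials. With a prime denoting $\partial/\partial z$, Appendix B gives

$$I_A=-\mathcal E_2'[e^{2y}G^2](-y_0),\qquad I_D=-\mathcal E_2'[e^{2x}F^2](x_\eta),\tag{21}$$

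$$I_B=-\int_1^\infty du\;e^{-(u-1)x_\eta}\;\mathcal E_{1+1/u}[Q^{(u)}](-y_0).\tag{22}$$

To define the polynomial $Q^{(u)}$, write $F(x)=x^{|j|/2}e^{-x}\sum_kF_kx^k$, which is a finite sum. Then

$$Q^{(u)}(y)=(-1)^{(|j|-j)/2}\,e^yG(y)\,y^{|j|/2}\sum_k\frac{k!\,F_k}{u^{k+|j|+1}}\,L_k^{|j|}(y/u).\tag{23}$$

Equations (19)–(23) hold at order $g^4$ for every $eB$, every energy away from the thresholds, and all incoming levels obeying Eq. (11).

## V. RESULTS & DISCUSSIONS

We begin with a check. The annihilation part of Eq. (17) is

$$\frac{d\sigma_A}{dy}=\frac{f_{n_1n_2}^2(y)}{\sqrt{\lambda_i}}\left[\frac{g^4}{(s-M^2)^2}\,\frac{eB}{4\pi}\sum_{l_1,l_2}\frac{f_{l_1l_2}^2(y)}{\sqrt{\lambda_f}}\right].\tag{24}$$

The prefactor $f_{n_1n_2}^2$ is a normalized distribution of $y$. Since $f_{00}^2=e^{s_\perp/2eB}$, the term $l_1=l_2=0$ in the bracket is exactly $-{\rm Im}\,\Pi_A^{\rm Strong}$ of Ref. [12]. The calculations thus agree for the one graph in which the Schwinger phases cancel.

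For $2m_0<\sqrt{s_\parallel}<m_0+m_1$, only the LLL is open, whatever the field strength. In this window $x_+=M^2/2eB$, $x_-=x_++2\nu$, and

$$\begin{aligned}I_A&=2e^{-2y_0}{\rm Ei}(2y_0)-\frac1{y_0},\qquad I_D=\frac1{x_\eta}+2e^{2x_\eta}{\rm Ei}(-2x_\eta),\\ I_B&=\int_1^\infty\frac{du}u\,e^{-(u-1)x_\eta-(1+1/u)y_0}\,{\rm Ei}\big[(1+1/u)y_0\big].\end{aligned}\tag{25}$$

The LLL truncation of the final states is therefore controlled by the energy, not by $eB/m^2$.

Each new threshold produces an integrable singularity $1/\sqrt{\lambda_f}$. Limits involving many levels cannot hold pointwise, and we state them in the norm

$$\|h\|=\int_{\nu_0}^{\nu_0+1}|h|\,d\nu,\qquad \nu_0\in\mathbb N .\tag{26}$$

This is the mean absolute value over one interval of length $4eB$ in $s_\parallel$. Oscillations do not cancel in it.

**Weak field.** Fix $n_1$, $n_2$ and an energy $s_*>4m^2$, and let $v^2=1-4m^2/s_*$. Choose the interval in Eq. (26) to contain $s_*$. As $eB\to0$, Appendix D gives, in this norm,

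$$\boxed{\;\sigma=\sigma_0(s_\parallel)+4\pi\sqrt{\frac{eB}{s_\parallel-4m^2}}\;\frac{d\sigma_0}{d\Omega}\bigg|_{\theta=\pi/2}Z(\nu)+o\big(\sqrt{eB}\big)\;}\tag{27}$$

with

$$Z(\nu)=\int_{-\infty}^\infty d\xi\;\mathcal P(\xi)\;\zeta\!\left(\tfrac12,\left\{\nu+\tfrac14v^2\xi^2\right\}\right).\tag{28}$$

Here $\zeta$ is the Hurwitz zeta function and braces denote the fractional part. The density $\mathcal P=\psi_{n_1}^2*\psi_{n_2}^2$ is the convolution of the oscillator densities $\psi_n^2(\xi)=H_n^2(\xi)e^{-\xi^2}/(2^nn!\sqrt\pi)$.

The function $Z$ has unit period and zero mean. It does not depend on $g$ or $M$. For incoming particles in the LLL,

$$Z(\nu)=\sqrt2\;{\rm Re}\sum_{k=1}^\infty\frac{e^{2\pi ik\nu}}{\sqrt{k\,(\pi v^2k+i)}}=-\frac1v\sqrt{\frac2\pi}\,\ln|2\sin\pi\nu|+\text{a continuous function}.\tag{29}$$

For general incoming levels, the coefficient of the logarithm is $2\mathcal P(0)/v>0$.

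The first term in Eq. (27) shows that the sum over levels reproduces the vacuum result, including the interference. The second term comes from channels near threshold. Their particles move across the field, which explains the angle $\pi/2$. Non-relativistically, all channels with the same $N$ open together. The relativistic shift $\Delta$ in Eq. (9) spreads these thresholds and turns the inverse square root peaks into logarithmic ones.

The vacuum amplitude at $\theta=\pi/2$ vanishes only at $s_*=4(M^2-m^2)$, which is below threshold if $M^2<2m^2$. At every other energy the leading correction is of order $\sqrt{eB}$. It cannot be obtained from an expansion of the propagators in powers of $eB$, which starts at $(eB)^2$ and retains only the vacuum threshold.

**High energy.** For any fixed $eB$ and any fixed levels obeying Eq. (11), Appendix E gives

$$\left\|\frac{\sigma}{\sigma_0(s_\parallel)}-1\right\|\to0\qquad(s_\parallel\to\infty).\tag{30}$$

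This includes $eB\gg m^2$. The enhancement growing with energy, found in the strong field approximation of Ref. [12], is thus absent for exact incoming states when all open levels are kept.

**Strong field.** Let $n_1=n_2=0$ and $eB\to\infty$ at fixed $\nu>0$, away from the limiting positions of the thresholds. Appendix E gives

$$\sigma=\frac{g^4}{16\pi M^2\lambda_i}\left[1-\frac{M^2}{eB}\Big(1+e^{-y_0}{\rm Ei}(y_0)\Big)\ln\frac{eB}{M^2}+O\!\left(\frac1{eB}\right)\right].\tag{31}$$

Here $y_0\to2(\nu+1)$, and the term containing ${\rm Ei}$ is due to the interference. Since $\lambda_i=4eB\nu s_\parallel$, the ratio $\sigma/\sigma_0(s_\parallel)$ tends to $1+1/\nu$. This finite enhancement comes entirely from the change in the flux and phase space factors.

## VI. SUMMARY & CONCLUSIONS

We have obtained the $O(g^4)$ cross-section for $b^+b^-\to b^+b^-$ in a magnetic field of arbitrary strength, with exact incoming states and all open Landau levels. One formula covers the two regimes of Ref. [12] and the region between them. It shows that the weak field correction is an oscillation of order $\sqrt{eB}$, that the effect of the field disappears in the mean at high energy, and that the strong field enhancement is finite.

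All results are of lowest order in $g$, so higher orders matter very close to each threshold. Equation (27) is derived for fixed incoming levels. The regime $n_{1,2}\propto1/eB$ is covered by Eq. (19), but we have not derived its asymptotics. The extension to particles with spin and to a thermal medium remains to be done.

## Appendix A: USEFUL IDENTITIES

The displacement operators satisfy [14]

$$\begin{gathered}D_{ln}(\sqrt x\,e^{i\varphi})\equiv\langle l|D(\sqrt x\,e^{i\varphi})|n\rangle=e^{i(l-n)\varphi}f_{ln}(x),\\ D(\alpha)D(\gamma)=e^{\alpha\bar\gamma-\bar\alpha\gamma}D(\gamma)D(\alpha),\qquad \int\frac{d^2\alpha}\pi\,D(\alpha)\,Y\,D(\alpha)^\dagger={\rm Tr}\,Y .\end{gathered}\tag{A1}$$

Take $Y=D(\gamma)^\dagger|n_1\rangle\langle n_2|$ and commute $D(\gamma)^\dagger$ to the left. Multiplying by $D(\gamma)$ and taking the $(l_1,l_2)$ matrix element gives

$$\int\frac{d^2\alpha}\pi\,e^{\gamma\bar\alpha-\bar\gamma\alpha}\,D_{l_1n_1}(\alpha)\,\overline{D_{l_2n_2}(\alpha)}=D_{l_1l_2}(\gamma)\,\overline{D_{n_1n_2}(\gamma)} .\tag{A2}$$

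This is known in signal analysis as Sussman's identity. For $\gamma=\sqrt y$, the angular integration yields

$$G=\mathcal H_jF,\qquad(\mathcal H_jh)(y)\equiv\int_0^\infty dx\,J_j(2\sqrt{xy})\,h(x).\tag{A3}$$

The Hankel transform $\mathcal H_j$ is unitary on $L^2(0,\infty)$.

Normal ordering gives $D(\sqrt x)^\dagger z^{a^\dagger a}D(\sqrt x)=e^{-(1-z)x}e^{-(1-z)\sqrt x\,a^\dagger}z^{a^\dagger a}e^{-(1-z)\sqrt x\,a}$. Its expectation value in $|n\rangle$ is

$$\sum_lz^lf_{ln}^2(x)=e^{-(1-z)x}\sum_{k=0}^n\binom nk\frac{z^{n-k}(1-z)^{2k}x^k}{k!},\tag{A4}$$

valid for all $z$. The finite sum is $z^nL_n(-(1-z)^2x/z)$. The generating function of the Laguerre polynomials then gives, for $|z|<1$,

$$\sum_{l_1,l_2}z^{l_1+l_2}f_{l_1l_2}^2(y)=\frac1{1-z^2}\exp\left[-\frac{1-z}{1+z}\,y\right].\tag{A5}$$

We also need two standard formulas [19]. For integer $j\ge0$,

$$\int_0^\infty dx\,x^{k+j/2}e^{-ux}J_j(2\sqrt{xy})=\frac{k!}{u^{k+j+1}}\,y^{j/2}e^{-y/u}L_k^j(y/u).\tag{A6}$$

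For $0<a<1$,

$$\zeta(\tfrac12,a)=\lim_{R\to\infty}\left[\sum_{r=0}^R\frac1{\sqrt{a+r}}-2\sqrt{R+a}\right]=\sqrt2\sum_{k=1}^\infty\frac{\cos(2\pi ka-\pi/4)}{\sqrt k}.\tag{A7}$$

The error in the limit is $O(R^{-1/2})$, uniformly in $a$.

## Appendix B: TREE AMPLITUDE AND CUT INTEGRALS

Let $X$ and $X'$ be the initial and final states (6). The longitudinal integrations at the vertices conserve the total $\parallel$ momentum. The annihilation graph involves the pair wave function at coincident points, and the exchange graph multiplies it by $e^{i\vec q\cdot(\vec r_1-\vec r_2)}$. Thus

$$(2\pi)^2\delta^2(\vec K-\vec K')\,\mathscr M=g^2\!\int\!\frac{d^2q}{(2\pi)^2}\left[\frac{{\rm Tr}(X'^\dagger e^{i\vec q\cdot\vec r})\,{\rm Tr}(e^{-i\vec q\cdot\vec r}X)}{s_\parallel-\vec q^{\,2}-M^2+i\epsilon}+\frac{{\rm Tr}(X'^\dagger e^{i\vec q\cdot\vec r}Xe^{-i\vec q\cdot\vec r})}{t_\eta-\vec q^{\,2}-M^2}\right].\tag{B1}$$

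A gauge transformation conjugates $X$ and $X'$ by a function of $\vec r$, which leaves every trace unchanged.

Let $\gamma$ be related to $\vec K$ as $\alpha$ is to $\vec q$ in Eq. (5). Then

$${\rm Tr}(e^{-i\vec q\cdot\vec r}X)=\sqrt{\frac{eB}{2\pi}}\,(2\pi)^2\delta^2(\vec q-\vec K)\,\overline{D_{n_1n_2}(\gamma)} .\tag{B2}$$

Plane waves commute, so Eqs. (5) and (A1) imply $U(\vec q)U(\vec K)U(\vec q)^\dagger=e^{\gamma\bar\alpha-\bar\gamma\alpha}U(\vec K)$. It follows that

$${\rm Tr}(X'^\dagger e^{i\vec q\cdot\vec r}Xe^{-i\vec q\cdot\vec r})=(2\pi)^2\delta^2(\vec K-\vec K')\,e^{\gamma\bar\alpha-\bar\gamma\alpha}D_{l_1n_1}(\alpha)\overline{D_{l_2n_2}(\alpha)} .\tag{B3}$$

Now use $d^2q/(2\pi)^2=(eB/2\pi)\,d^2\alpha/\pi$ and $\vec q^{\,2}=2eBx$, where $x=|\alpha|^2$. The angular integration gives Eq. (15), with the common phase $e^{ij\arg\gamma}$.

Expanding the square in Eq. (17) and using the unitarity of $\mathcal H_j$, we get

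$$I_A={\rm Pf}\!\int_0^\infty\!\frac{G^2\,dy}{(y_0-y)^2},\qquad I_B={\rm PV}\!\int_0^\infty\!\frac{G\,T_\eta\,dy}{y_0-y},\qquad I_D=\int_0^\infty\!T_\eta^2\,dy=\int_0^\infty\!\frac{F^2\,dx}{(x+x_\eta)^2}.\tag{B4}$$

Polynomial division shows that $\mathcal E_\kappa[Q](z)={\rm PV}\!\int_0^\infty dx\,e^{-\kappa x}Q(x)/(x+z)$ for real $z\ne0$. Differentiation with respect to $z$ gives Eq. (21).

For $I_B$, insert $(x+x_\eta)^{-1}=\int_1^\infty du\,e^{-(u-1)(x+x_\eta)}$ into $T_\eta$. Equation (A6) and $J_{-j}=(-1)^jJ_j$ then give

$$G\,T_\eta=\int_1^\infty du\;e^{-(u-1)x_\eta}\,e^{-(1+1/u)y}\,Q^{(u)}(y).$$

The function $Q^{(u)}$ is a polynomial because $|d|+|d_0|+|j|$ is even. Integration over $y$ gives Eq. (22).

## Appendix C: SUM RULES OVER THE FINAL LANDAU LEVELS

For fixed $n_1$ and $n_2$, define

$$\langle h\rangle_N=2\sum_{l_1+l_2=N}\int_0^\infty dx\,F^2(x)\,h(x,d).$$

Put $z_\pm=ze^{\pm i\varphi}$ and $k=k_1+k_2$. Multiplying two copies of Eq. (A4) and integrating over $x$, we find

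$$\sum_Nz^N\big\langle e^{i\varphi d+2\tau x}\big\rangle_N=\sum_{k_1,k_2}\binom{n_1}{k_1}\binom{n_2}{k_2}\frac{k!}{2^kk_1!k_2!}\,\frac{z_+^{n_1-k_1}z_-^{n_2-k_2}(1-z_+)^{2k_1}(1-z_-)^{2k_2}}{(1-\tau-z\cos\varphi)^{k+1}} .\tag{C1}$$

Each Taylor coefficient in $\tau$ and $\varphi$ is a rational function of $z$ whose only pole is at $z=1$. A pole $(1-z)^{-r-1}$ contributes $N^r/r!+O(N^{r-1})$ to the coefficient of $z^N$.

*Moments of $x$.* At $\varphi=\tau=0$, the $r$-th derivative of Eq. (C1) with respect to $\tau$ is a combination of the terms $z^{N_0-k}(1-z)^{k-r-1}$. The term $k=0$ has coefficient $r!$. For $r=0$, all other terms are polynomials of degree below $N_0$. Hence $\langle(2x)^r\rangle_N=N^r+O(N^{r-1})$, and

$$\langle1\rangle_N=1\quad(N\ge N_0),\qquad\langle2x-N\rangle_N=O(1),\qquad\langle(2x-N)^2\rangle_N=O(N+1).\tag{C2}$$

*Moments of $d$.* Set $\tau=0$, $1-z=\varepsilon^2\mu$ and $\varphi=\varepsilon\vartheta$. As $\varepsilon\to0$, the leading term of Eq. (C1) is

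$$\varepsilon^{-2}\sum_{k_1,k_2}\binom{n_1}{k_1}\binom{n_2}{k_2}\frac{k!}{k_1!k_2!}\frac{(-\vartheta^2/2)^k}{(\mu+\vartheta^2/2)^{k+1}} .$$

The coefficient of $\varphi^r$ therefore has a pole of order at most $1+r/2$. The limiting moments of $d/\sqrt N$ follow from the replacement $\mu^{-r-1}\to1/r!$, which turns $k!/(\mu+\vartheta^2/2)^{k+1}$ into $e^{-\vartheta^2/2}$.

The resulting characteristic function is $e^{-\vartheta^2/2}L_{n_1}(\vartheta^2/2)L_{n_2}(\vartheta^2/2)$. This is the Fourier transform of $\mathcal P$. It is entire, so the moments determine the distribution. Consequently

$$\langle d^{2r}\rangle_N=O\big((N+1)^r\big),\qquad d/\sqrt N\ \text{converges in distribution to the density }\mathcal P .\tag{C3}$$

*Moments of $y$.* Multiply Eq. (A5) by $y^rf_{n_1n_2}^2(y)$, which is $e^{-y}$ times a polynomial, and integrate. The total exponent is $-2y/(1+z)$, so the result is a polynomial in $z$ divided by $1-z$. Thus, for each $r$,

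$$\sum_{l_1+l_2=N}\int_0^\infty dy\,y^rG^2=O(1).\tag{C4}$$

*Small $x$.* Equation (A4) at $z=2$ bounds $\sum_{l_1+l_2=N}F^2$ by $2^{-N}e^{2x}$ times a fixed polynomial. The region $x<N/4$ therefore has exponentially small weight, and

$$\langle(1+x)^{-2}\rangle_N=O\big((N+1)^{-2}\big).\tag{C5}$$

## Appendix D: WEAK FIELD LIMIT

Here $\nu$, $y_0$ and $1/eB$ are of the same order, and $x_\eta\ge M^2/4eB$ for small $eB$. Open channels have $2eBN<s_\parallel$ and $2eB|d|<s_\parallel$. In particular $N=O(\nu)$ and $\Delta\le N/2$. Errors in $\sigma$ refer to the norm (26).

Let $\rho_{Nd}=(\nu-N+\Delta)^{-1/2}$ for an open channel, and zero otherwise. Equation (19) becomes

$$\sigma=\frac{\sqrt{eB}}{64\pi s_\parallel p_i}\sum_{l_1,l_2}\rho_{Nd}\,H,\qquad H=\frac{g^4}{2(eB)^2}\sum_\eta(I_A-2I_B+I_D).\tag{D1}$$

Here $\sqrt{eB}/p_i=\nu^{-1/2}[1+O(1/\nu)]$.

**1. The threshold factor.** For an open channel,

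$$\frac{\partial}{\partial\nu}(\nu-N+\Delta)=1-\left(\frac{2eBd}{s_\parallel}\right)^2\ge\frac{4m_{l_1}m_{l_2}}{(m_{l_1}+m_{l_2})^2}\ge\frac{2m}{\sqrt{s_\parallel}} .$$

With $s_\parallel$ taken at the top of the interval, this gives

$$\|\rho_{Nd}\|\le2\,(s_\parallel/4m^2)^{1/4}.\tag{D2}$$

**2. The annihilation propagator.** For $y\ge1$, the factor $f_{n_1n_2}(y)$ and its first two derivatives are $O(e^{-y/3})$. The functions $f_{l_1l_2}$ and $T_\eta$, with their first two derivatives, are bounded there by a fixed power of $\nu$. For $f_{l_1l_2}$ this follows from $\partial D(\sqrt y)/\partial\sqrt y=(a^\dagger-a)D(\sqrt y)$. For $T_\eta$ it follows from $|J_j^{(r)}|\le1$, the Cauchy–Schwarz inequality and the moments of $x$.

Hence the region $y>y_0/2$, including the pole, contributes an exponentially small amount to $I_A$ and $I_B$. There are only $O(\nu^2)$ channels, so this region may be dropped.

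For $y<y_0/2$, replacing $G/(y_0-y)$ by $G/y_0$ changes it by at most $2y|G|/y_0^2$. Put $w=\int F^2dx=\int G^2dy$ and $w'=\int y^2G^2dy$. By Eq. (A3),

$$\frac G{y_0}-T_\eta=\mathcal H_j\left[F\left(\frac1{y_0}-\frac1{x+x_\eta}\right)\right],$$

whose $L^2$ norm is $O(\sqrt w/\nu)$. The unitarity of $\mathcal H_j$ and the Cauchy–Schwarz inequality give, up to exponentially small terms,

$$H=2\int_0^\infty dx\,F^2\sum_\eta\mathscr A(s_\parallel,t_\eta-2eBx)+O\!\left(\frac{w+w'}\nu\right).\tag{D3}$$

**3. Channels with large $|d|$.** By Eq. (C3), the channels with $d^2>\nu_0^{9/8}$ have a total weight $\sum w$ smaller than any power of $1/\nu$. The same holds for $\sum w'$, by Cauchy–Schwarz and Eq. (C4) with $r=4$. In view of Eq. (D2), these channels may be dropped.

The remaining channels have $\Delta=O(\nu^{1/8})$, and they are open exactly when $\nu-N+\Delta>0$. Let $\rho_N=(\nu-N)_+^{-1/2}$, where the subscript means that the function vanishes for a negative argument.

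For $N<\nu_0$ we have $0\le\rho_N-\rho_{Nd}\le\frac12\Delta(\nu_0-N)^{-3/2}$. Only $O(\nu^{1/8})$ values $N\ge\nu_0$ contribute, and each is bounded by Eq. (D2). Therefore

$$\sum_N\max_d\|\rho_{Nd}\|=O(\nu^{1/2}),\qquad\sum_N\max_d\|\rho_{Nd}-\rho_N\|=O(\nu^{1/8}).\tag{D4}$$

Together with Eq. (C4), this shows that the error term in Eq. (D3) changes $\sigma$ by $O(1/\nu)$.

**4. The momentum transfer.** Put $c=p_f/\sqrt{eB\nu}\le1$. Equation (10) gives

$$t_\eta-2eBx=-2eB\nu(1-\eta c)-eB(2x-N)+O(1/\nu).$$

Define $h(c)=\sum_\eta\mathscr A\big(s_\parallel,-2eB\nu(1-\eta c)\big)$, and define $h_1(c)$ in the same way with $\partial_t\mathscr A$. Both are smooth and even in $c$, and hence Lipschitz in $c^2$.

With $c_N^2=\max(1-N/\nu,0)$, we have $|c^2-c_N^2|\le\Delta/\nu=O(\nu^{-7/8})$. The $t$-derivatives of $\mathscr A$ are bounded for $t\le M^2/2$. Taylor's theorem then yields

$$\sum_\eta\mathscr A=h(c_N)-eB(2x-N)\,h_1(c_N)+O\!\left(\nu^{-7/8}+\frac{(2x-N)^2}{\nu^2}\right).\tag{D5}$$

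By Eqs. (C2) and (D4), the remainder contributes $O(\nu^{-7/8})$ to $\sigma$.

In the linear term, write $\rho_{Nd}=\rho_N+(\rho_{Nd}-\rho_N)$. The first part contributes $O(1/\nu)$, because $\langle2x-N\rangle_N=O(1)$. The second contributes $O(\nu^{-7/8})$, because $\langle|2x-N|\rangle_N=O(\nu^{1/2})$.

Finally, $\langle1\rangle_N=1$ except for finitely many $N$, each of which contributes $O(1/\nu)$. We arrive at

$$\sigma=\frac{\Sigma_1+\Sigma_2}{64\pi s_\parallel\sqrt\nu}+O(\nu^{-7/8}),\qquad\Sigma_1=\sum_Nh(c_N)\rho_N,\qquad\Sigma_2=\sum_Nh(c_N)\langle\rho_{Nd}-\rho_N\rangle_N .\tag{D6}$$

**5. The sum $\Sigma_1$.** Write $h=h(0)+[h-h(0)]$. The constant part is summed with Eq. (A7). The other part is $\nu^{-1/2}\sum_{N<\nu}[h(c_N)-h(0)]/c_N$. Its summand has uniformly bounded variation in $N$, so the sum differs from the corresponding integral by $O(1)$. Thus

$$\Sigma_1=2\sqrt\nu\int_0^1h(c)\,dc+h(0)\,\zeta(\tfrac12,\{\nu\})+O(\nu^{-1/2}).\tag{D7}$$

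By Eq. (3), the first term contributes $\sigma_0(s_\parallel)+O(1/\nu)$ to $\sigma$.

**6. The sum $\Sigma_2$.** Put $N=\nu_0-r$. Equation (C3) shows that $\langle\Delta\rangle_N$ and $\langle\Delta^2\rangle_N$ are bounded. For $r\ge1$, the norm of the $r$-th term is therefore $O(r^{-3/2})$. For $r\le-2$, an open channel needs $\Delta>|r|-1$, and Chebyshev's inequality gives $O(r^{-2})$. By dominated convergence, the limit may be taken term by term.

At fixed $r$ we have $c_N\to0$ and $eBN/s_\parallel\to v^2/4$. By Eq. (C3), $\Delta$ converges in distribution to $\Delta_\xi=v^2\xi^2/4$, where $\xi$ has the density $\mathcal P$. Its dependence on $\nu$ inside the interval disappears, since $\partial_\nu\Delta=O(\Delta/\nu)$.

The map $\Delta\mapsto(\{\nu\}+r+\Delta)_+^{-1/2}$ is bounded and continuous in the norm (26). The average of each term thus converges in this norm. By Eq. (A7),

$$\sum_{r\in\mathbb Z}\Big[(\{\nu\}+r+\Delta_\xi)_+^{-1/2}-(\{\nu\}+r)_+^{-1/2}\Big]=\zeta(\tfrac12,\{\nu+\Delta_\xi\})-\zeta(\tfrac12,\{\nu\}).$$

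Hence $\Sigma_2=h(0)\,[Z(\nu)-\zeta(\frac12,\{\nu\})]+o(1)$.

Now add Eq. (D7), and use $h(0)=128\pi^2s_\parallel\,(d\sigma_0/d\Omega)_{\pi/2}+O(1/\nu)$ together with $4eB\nu=s_\parallel-4m^2+O(eB)$. This gives Eq. (27).

**7. The function $Z$.** Insert the Fourier series (A7) into Eq. (28). It has no constant term, and its $k$-th term acquires the factor $\int d\xi\,\mathcal P(\xi)\,e^{i\pi kv^2\xi^2/2}$. For $n_1=n_2=0$, $\mathcal P$ is the unit Gaussian and this factor is $(1-i\pi kv^2)^{-1/2}$. This gives the series in Eq. (29).

In general $\mathcal P$ is a Gaussian times an even polynomial. The $k$-th term is then $2\mathcal P(0)\cos(2\pi k\nu)/(vk)+O(k^{-2})$. Since $\sum_k\cos(2\pi k\nu)/k=-\ln|2\sin\pi\nu|$, the stated logarithm follows. Its coefficient is positive because $\mathcal P(0)=\int\psi_{n_1}^2\psi_{n_2}^2\,d\xi>0$.

## Appendix E: HIGH ENERGY AND STRONG FIELD LIMITS

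For both limits, we write Eq. (19) as

$$\sigma=\frac{g^4}{32\pi eB\,\lambda_i}\sum_{l_1,l_2,\eta}\frac{p_i}{p_f}\,(I_A-2I_B+I_D).\tag{E1}$$

**High energy.** At fixed $eB$, Eq. (11) bounds $x_\eta$ below by a positive constant. We again have $N=O(\nu)$, and $y_0$ is of order $\nu$. The argument in step 2 of Appendix D therefore removes the region $y>y_0/2$ from $I_A$ and $I_B$. Equation (D2) gives $\|p_i/p_f\|=O(\nu^{3/4})$ in every channel, and $p_i/p_f$ is bounded for $N\le\nu_0/2$.

By Eq. (C5), the sum of $I_D$ over the channels with a given $N$ is $O((N+1)^{-2})$, uniformly in the energy. The terms with $N>\nu_0/2$ thus contribute $O(\nu^{-1/4})$ to the sum in Eq. (E1).

For the remaining terms, dominated convergence applies. In a fixed channel, Eq. (10) gives $p_i/p_f\to1$, $x_+\to M^2/2eB$ and $x_-\to\infty$. Using $\sum_lf_{ln}^2=1$, we find

$$\sum_{l_1,l_2,\eta}\frac{p_i}{p_f}\,I_D\to\int_0^\infty\frac{dx}{(x+M^2/2eB)^2}=\frac{2eB}{M^2}.\tag{E2}$$

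By Eq. (C4), the sum of $I_A$ at given $N$ is $O(\nu^{-2})$. Its total contribution is therefore $O(\nu^{-1/4})$. The contribution of $I_B$ then tends to zero by the Cauchy–Schwarz inequality. Since $\lambda_i/s_\parallel^2\to1$, comparison with Eq. (3) gives Eq. (30).

**Strong field.** At fixed $\nu$, finitely many channels are open and $y_0\to2(\nu+1)$. For $n_1=n_2=0$, Eqs. (9) and (10) give

$$t_+t_-=(eB)^2(N^2-4\nu\Delta)\ge\frac{(eB)^2N^2}{\nu+1}.$$

Both $t_\pm$ are non-positive and $O(eB)$. So $x_\pm$ stay away from zero for $N\ge1$, as does $x_-=x_++2\nu$ for $N=0$. All these channels contribute $O(1)$ to the sum in Eq. (E1).

There remains the forward elastic channel, with $p_f=p_i$ and $x_+=M^2/2eB\to0$. Equation (25) gives $I_A=O(1)$ and $I_D=1/x_++2\ln x_++O(1)$.

In $I_B$, the factor $e^{-(1+1/u)y_0}{\rm Ei}[(1+1/u)y_0]$ equals $e^{-y_0}{\rm Ei}(y_0)+O(1/u)$. Hence $I_B=-e^{-y_0}{\rm Ei}(y_0)\ln x_++O(1)$. Substitution into Eq. (E1) gives Eq. (31).
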